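# Maximum compactness of a causal spherical star with bounded adiabatic index

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a static spherical perfect fluid star with subluminal sound speed, Fujisawa, Saida, Yoo and Nambu obtained $m_*/r_*\lesssim 0.3636$. This exceeds $1/3$, so it allows a photon sphere outside the star. We add the condition that the adiabatic index is at most $\gamma$ and characterize the sharp bound $\mathcal B(\gamma)$. It is the supremum over stars with a polytropic envelope and a luminal core. It increases strictly with $\gamma$ and reaches the earlier bound only as $\gamma\to\infty$. We then prove $\mathcal B(3)<1/3$. Hence no causal star with adiabatic index at most 3 has an exterior photon sphere. Phase transitions are allowed, stability is not assumed, and the proofs use no numerical integration.

## 1. Introduction and summary of result

How stiff must matter be for a star to fit inside its own photon sphere? For a static spherical star of mass $m_*$ and radius $r_*$ (with $G=c=1$), a circular photon orbit exists in the exterior exactly when $m_*/r_*\ge 1/3$. A dark star of this compactness can cast the same shadow as a black hole. We therefore seek conditions on matter that force $m_*/r_*<1/3$.

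Buchdahl's bound for non-increasing density is $4/9$ [1]. Restrictions on the ratio of pressure $p$ to energy density $\rho$ were studied by Bondi [2] and Heinzle [3]. Under the causality condition $dp/d\rho\le1$, Fujisawa, Saida, Yoo and Nambu [4] obtained $\mathcal B_{\rm FSYN}\simeq0.3636403$, the numerical maximum for the linear equation of state $p=\rho-\text{const}$. Radial stability lowers this value to about $0.354$ [5, 6]. Sun and Lattimer [7] recently revisited these limits by optimal control and found $0.344$ when a nuclear envelope is also prescribed. All of these values exceed $1/3$.

Smaller values have been found numerically for particular families. Saida *et al.* [8] found $m_*/r_*<0.281$ for causal single polytropes and examined one family of two-layer polytropes. They left open which equations of state give a bound below $1/3$. Rezzolla and Ecker [9] found a maximum of $0.3329$ in a random ensemble constrained by nuclear theory, observations and perturbative QCD.

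The linear equation of state has a divergent adiabatic index at the surface. We exclude this behaviour by assuming

$$
0\le \frac{dp}{d\rho}\le 1,\qquad \Gamma:=\frac{\rho+p}{p}\,\frac{dp}{d\rho}\le\gamma , \tag{1}
$$

where $2\le\gamma\le\infty$. The equation of state is otherwise arbitrary. Call a star a *reference star* if $dp/d\rho$ takes the largest value allowed by (1) everywhere, and let $\mathcal B(\gamma)$ be the supremum of $m_*/r_*$ over reference stars. We prove two results.

**Result 1.** Every star obeying (1) satisfies the sharp inequality

$$
m_*/r_*\le\mathcal B(\gamma). \tag{2}
$$

The function $\mathcal B(\gamma)$ is strictly increasing, and $\mathcal B(\infty)-\mathcal B(\gamma)=O(\gamma^{-2})$.

**Result 2.**

$$
\mathcal B(3)<\tfrac13 . \tag{3}
$$

Since $\mathcal B(\infty)=\mathcal B_{\rm FSYN}$, the case $\gamma=\infty$ of (2) is the known statement, and every finite $\gamma$ improves on it. Result 2 answers the question of [8] for a class defined only by the two local inequalities (1).

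Section 2 contains the proofs and section 3 discusses the consequences. Two elementary verifications are placed in the appendices.

## 2. Comparison analysis of mass-to-radius ratio

### 2.1. Definitions and assumptions

With $g_{tt}=-e^{2\Phi}$, the Tolman–Oppenheimer–Volkoff (TOV) equations are

$$
\frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{dp}{dr}=-(\rho+p)\frac{d\Phi}{dr},\qquad \frac{d\Phi}{dr}=\frac{m+4\pi r^3p}{r(r-2m)} . \tag{4}
$$

A star is a solution with a regular centre whose pressure first vanishes at a finite radius $r_*$. For $p>0$, we take $\rho(p)$ to be positive, non-decreasing and locally absolutely continuous, apart from isolated jumps that represent phase transitions. Regular solutions are unique and depend continuously on their central data while $p>0$ [10]. Because $\rho$ is non-increasing in $r$, they satisfy $4\pi r^3\rho\le3m$ and Buchdahl's inequality $2m/r\le8/9$ at every radius [1, 3].

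Define

$$
\eta:=\frac{p}{\rho+p},\qquad \psi:=\Phi(r_*)-\Phi(r)=\int_0^p\frac{dp}{\rho+p}\ \ge\eta ,
$$

and let a dot denote $d/d\psi$. Since $\dot\eta=1-\eta-\eta\,d\rho/dp$, condition (1) reads

$$
\dot\eta\le\kappa(\eta):=\min\{1-2\eta,\ 1-1/\gamma-\eta\}. \tag{5}
$$

At a phase transition, $\eta$ jumps down in the inward direction. As $\eta\to0$ at the surface, (5) implies $\eta<1/2$.

Reference matter has $\dot\eta=\kappa$. It is the polytrope $\rho=p/(\gamma-1)+Cp^{1/\gamma}$ for $\eta\le1/\gamma$, joined to $\rho=p+\text{const}$ for $\eta\ge1/\gamma$. Equivalently,

$$
p=k\,g(\eta),\qquad g(\eta):=\exp\int_{1/4}^{\eta}\frac{ds}{s\,\kappa(s)}, \tag{6}
$$

with a constant $k>0$. The function $g$ increases from $0$ to $\infty$ on $(0,1/2)$. Thus (6) defines a function $\rho(p,k)$ that is increasing in both arguments.

For a general star we use (6) as the definition of $k(r)$. Then $d\ln k/d\psi=(1-\dot\eta/\kappa)/\eta\ge0$, and jumps have the same sign. So **condition (1) says that $k(r)$ is non-increasing**.

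Up to the scaling $(r,m,p,k)\to(\ell r,\ell m,p/\ell^2,k/\ell^2)$, reference solutions are labelled by $\lambda:=p_{\rm c}/k\in(0,\infty)$, where c denotes the centre. All of them have finite radius. Otherwise $\psi\ge\int_r^\infty d\Phi\ge m/r$, and so $4\pi r^2\rho\le3\psi$. But $\rho/\psi$ is bounded below, since $\rho\sim\psi^{1/(\gamma-1)}$ as $\psi\to0$, and this bounds $r$.

Following Bondi [2], we use scale-invariant variables:

$$
u=\frac mr,\quad v=4\pi r^2p,\quad w=4\pi r^2\rho,\quad y=\sqrt{1-2u},\quad X=\frac{u+v}{y},\quad A=X+y .
$$

For $r>0$ we have $A>1$, $1/3\le y<1$ and $w\le3u$. These give

$$
A^2-1=2v+X^2,\qquad v=\frac{\eta\, w}{1-\eta}<3\eta. \tag{7}
$$

With a prime denoting $d/d\ln r$, equations (4) become

$$
A'=\frac Hy,\qquad y'=\frac{u-w}{y},\qquad \Phi'=\frac Xy,\qquad H:=2v-X^2=A^2-1-2(A-y)^2 . \tag{8}
$$

Each solution traces a curve in the $(A,y)$ plane, starting from $(1,1)$. Near the centre,

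$$
A-1\simeq4\pi p_{\rm c}r^2,\qquad \frac{1-y}{A-1}\to\frac{\rho_{\rm c}}{3p_{\rm c}} . \tag{9}
$$

At the surface, $A_*=(1-u_*)/\sqrt{1-2u_*}$. This is an increasing function of $u_*=m_*/r_*$ and equals $2/\sqrt3$ at $u_*=1/3$.

We shall use two monotonicity properties.

- At fixed $A$, both $H$ and $h(A,y):=H/y$ increase strictly with $y$. Indeed, $\partial_yH=4X$ and $\partial_yh=(1+A^2-2y^2)/y^2$. In particular, $H=0$ is a graph $y=y_0(A)$.
- At a fixed point $(A,y)$, the variable $w$ increases strictly with $\omega:=\ln(kr^2)$, because $4\pi g(\eta)=ve^{-\omega}$.

### 2.2. Comparison method: Strategy

The argument has three steps.

**Step 1.** Compare a general solution with reference solutions on arcs where $A$ increases.

**Step 2.** Increase $\lambda$ until a reference curve first touches the outermost arc of the general curve. This gives Result 1. The idea is the sliding method familiar from elliptic equations [11].

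**Step 3.** For $\gamma=3$, construct a moving straight line that no reference solution can cross. This gives Result 2. Barriers of a different form were used for the TOV equations in [3].

In Step 1 and the first part of Step 2, a "solution" is a regular solution of (4) on $[0,r_1]$ with $p>0$ and $\rho=\rho(p,k(r))$, where $k$ is a non-increasing *step function*. At a step, $w$ means the one-sided limit on the arc concerned. Step 2 removes this restriction on $k$.

### 2.3. Comparison method: Step 1

**(a) Crossing rule.** *Suppose two curves share a point at which $w_1>w_2$. Compared at equal $A$ near that point, $y_1>y_2$ on the arriving arcs and $y_1<y_2$ on the departing arcs. If $H=0$ at the point, this holds for arcs that arrive with $H>0$ or depart with $H<0$.*

On an arc with $H\ne0$, (8) gives

$$
\frac{dy}{dA}=\frac{u-w}{H},\qquad \frac{d(H^2)}{dA}=4(A-2X)H+8X(u-w).
$$

The first equation proves the rule at points with $H\neq0$. At a point with $H=0$ and $A=A_0$, the second gives

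$$
H^2=8X(w-u)(A_0-A)+o(A_0-A).
$$

So the curve with larger $w$ has larger $|H|$, and the rule follows because $H$ increases with $y$.

We also note that

$$
H'=4X(u-w)/y\quad\text{wherever } H=0. \tag{10}
$$

**(b) First arc.** *On every reference solution, $H$ has a first zero, which we call the apex. Up to and including the apex, $w>u$. The apex value $\hat A(\lambda)$ is continuous in $\lambda$ and tends to $1$ as $\lambda\to0$.*

Near the centre $H>0$, while at the surface $H=-X^2<0$. So a first zero exists.

Near the centre we also have $w>u$. Suppose $w=u$ at a point with $H\ge0$. There $v'=2v-(w+v)X/y=H\ge0$. Since $w/v$ has a positive derivative on a reference solution, $w'>0=u'$. Hence $w-u$ cannot fall to zero while $H\ge0$.

By (10) the first zero of $H$ is simple, which gives continuity. Finally, (7) gives $\hat A^2-1=4v<12\eta_{\rm c}$, and $\eta_{\rm c}\to0$ as $\lambda\to0$.

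**(c) Bound on $A$.** *If a solution has $p_{\rm c}/k(r_1)<\lambda$, then $A<\hat A(\lambda)$ on $[0,r_1]$.*

Scale the reference solution $\lambda$ so that its central pressure exceeds $p_{\rm c}$ and its constant $k$ is below $k(r_1)$. Write its first arc as $y=Y(A)$, with radius $r_{\rm ref}(A)$.

By (9), the given solution has $y<Y(A)$ and $r_{\rm ref}(A)<r$ near the centre. While $y<Y(A)$ and $A<\hat A$,

$$
\frac{d\ln r_{\rm ref}(A)}{d\ln r}=\frac{h(A,y)}{h(A,Y(A))}\le1 ,
$$

so $r_{\rm ref}(A)<r$ persists.

Suppose there is a first radius at which $y=Y(A)$ or $A=\hat A$. In the latter case $H\ge0$, so $y\ge y_0(\hat A)=Y(\hat A)$. In both cases, therefore, the curves meet. At the meeting point $\omega>\omega_{\rm ref}$, and hence $w>w_{\rm ref}>u$. Rule (a), with (10) if the point is the apex, gives $y>Y(A)$ just before the meeting. This is a contradiction.

**(d) Density at an apex.** *If a solution passes through the apex of a reference curve at $r=r_0$, then $w\le w_{\rm ref}$ there.*

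Since $w$ can only jump down, it suffices to treat the arriving arc. Suppose $w>w_{\rm ref}$ there. By (b) and (10), $H>0$ on a maximal interval $(r_-,r_0)$. Compare this arc with the first reference arc at equal $A$.

Just before the apex, $y>y_{\rm ref}$ by (a), and $\omega-\omega_{\rm ref}\ge\delta$ for some $\delta>0$. Now follow both arcs backwards. As long as $y>y_{\rm ref}$, we have

$$
d\omega\le\frac{2\,dA}{h(A,y)}\le\frac{2\,dA}{h(A,y_{\rm ref})}=d\omega_{\rm ref}\qquad(dA>0).
$$

So $\omega-\omega_{\rm ref}\ge\delta$ persists backwards. The curves cannot meet again: at such a meeting $w>w_{\rm ref}$, and (a) would give $y<y_{\rm ref}$ just after it. Both inequalities therefore hold on the whole arc.

If $r_->0$, then $y=y_0(A)<y_{\rm ref}$ at $r_-$, which is a contradiction. If $r_-=0$, then $y>y_{\rm ref}$ and (9) give $\eta_{\rm c}\ge\eta_{\rm c,ref}$. On the other hand, $\omega-\omega_{\rm ref}\ge\delta$ and $v/v_{\rm ref}\to1$ give $\eta_{\rm c}<\eta_{\rm c,ref}$. This is again a contradiction.

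### 2.4. Comparison method: Step 2

**Matching property.** *If a solution has $H(r_1)<0$, some reference curve passes through its endpoint $E=(A(r_1),y(r_1))$ with $w_{\rm ref}\ge w$, that is, with $\eta_{\rm ref}\le\eta$.*

Let $P$ be the last point with $H=0$ before $E$. The closed arc $\mathcal C$ from $P$ to $E$ is a graph $y=f(A)$ over $[A_E,A_P]$. By (b) and (c), there is a $\lambda_0$ with $\hat A(\lambda_0)=A_P$, and its apex is $P$. By (c), reference curves with $\lambda<\lambda_0$ stay in $A<A_P$.

Consider the set of $\lambda\le\lambda_0$ whose curves meet $\mathcal C$. It contains $\lambda_0$. On $\mathcal C$, the variable $v$ lies between positive constants, and every solution has $w<3/2$. With the normalization $k=1$, the pressure and radius at any meeting point therefore lie between positive constants. By continuous dependence, the set is compact in $(0,\lambda_0]$. Let $\lambda_1$ be its minimum.

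Define the open region

$$
\mathcal O=\{A_E<A<A_P,\ y<f(A)\}.
$$

A reference curve with $\lambda<\lambda_1$ cannot enter $\mathcal O$. It does not meet $\mathcal C$, it does not reach $A=A_P$, and on the side $A=A_E$ it has $A'<0$. By continuity, the curve $\lambda_1$ does not enter $\mathcal O$ either.

Let $Z$ be a point where the curve $\lambda_1$ meets $\mathcal C$. If $\lambda_1=\lambda_0$, take $Z$ to be the apex $P$. We claim that $w_{\rm ref}\ge w$ at $Z$. For $Z=P$ this is (d). For $Z\ne P$, the opposite inequality and rule (a) would place the arriving reference arc in $\mathcal O$. If $Z=E$, the proof is complete.

If $Z\ne E$, strict inequality on the departing arcs would send the reference curve into $\mathcal O$, again by (a). Hence $w_{\rm ref}=w$. After scaling, the two solutions have the same $r,m,p,k$ at $Z$, so they coincide until the next step of $k$. At such a step we would have $w_{\rm ref}>w$, which was just excluded. They therefore coincide up to $E$. This proves the matching property.

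**Surface layers.** By (7) and (8),

$$
\frac{dA}{d\Phi}=\frac{2v}{X}-X,\qquad X^2=A^2-1-2v,\qquad v<3\eta .
$$

Consider a layer of reference matter that begins with $A\ge A_{\min}>1$ and small $\eta$. Its depth is $\psi=\eta/(1-1/\gamma)+O(\eta^2)$. Thus $A$ decreases through the layer, which ends at $p=0$ with

$$
A_*=A-\frac{\eta\sqrt{A^2-1}}{1-1/\gamma}+O(\eta^2). \tag{11}
$$

The error depends only on $A_{\min}$, uniformly for $2\le\gamma\le\infty$.

**Proof of Result 1.** Take any star obeying (1). As $r_1\to r_*$, we have $A\to A_*$ and $\eta\to0$, while $H$ tends to a negative limit.

On $[0,r_1]$, approximate the bounded monotone function $\ln k$ uniformly by non-increasing step functions. The corresponding solutions converge to the given one. This follows from Gronwall's inequality for the integral form of (4), which is regular at the centre because $m/r^3$ is an average of $4\pi\rho/3$.

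The matching property now supplies a sequence of reference stars containing points with $A\to A_*$ and $\eta_{\rm ref}\to0$. By (11), their surface values converge to $A_*$. This proves (2). The bound is sharp because reference stars themselves obey (1).

Next let $\gamma<\gamma'$, and take a $\gamma$-reference star whose compactness exceeds $\mathcal B(\gamma)/2$. Fix a small $\eta_1$, independent of the star. Since $A$ increases inward through the layer $\eta\le\eta_1$, this layer does not reach the centre. Replace it by $\gamma'$-reference matter, keeping $p$ and $\rho$ continuous. The new star obeys (1) with $\gamma'$. By (11), its $A_*$ is larger by a positive amount that is uniform over these stars. Hence $\mathcal B(\gamma')>\mathcal B(\gamma)$.

Finally, take a nearly extremal star with $\gamma=\infty$, and replace its layer $\eta\le1/\gamma$ by $\gamma$-reference matter. The result is a $\gamma$-reference star, and (11) shows that $A_*$ changes by $O(\gamma^{-2})$. This completes Result 1.

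### 2.5. Comparison method: Step 3

Set $\gamma=3$. On a reference star,

$$
\dot\eta=\tfrac23-\eta\quad(\eta\le\tfrac13),\qquad \dot\eta=1-2\eta\quad(\eta\ge\tfrac13).
$$

We shall choose functions $a(\eta)$ and $e(\eta)$ such that

$$
\Xi:=y+a(\eta)X-e(\eta)\le0 \tag{12}
$$

throughout every reference star.

Put $W:=w+v=v/\eta=(2Xy+y^2-1)/(2\eta)$. Equations (8) give

$$
X\frac{dy}{d\Phi}=Xy-W,\qquad X\frac{dX}{d\Phi}=W+Xy+y^2-1-X^2 .
$$

With $\beta:=(1-a)/(2\eta)-a$, it follows that

$$
X\frac{d\Xi}{d\Phi}=(1-a-2\beta)Xy-\beta(y^2-1)-(a+\dot a)X^2+\dot eX .
$$

Substituting $y=e-aX+\Xi$ yields

$$
X\frac{d\Xi}{d\Phi}=Q(X)+\Xi\,\big[(1-a-2\beta)X-\beta(2y-\Xi)\big], \tag{13}
$$

where $Q(X)=-q_0+q_1X-q_2X^2$ and

$$
q_0=\beta(e^2-1),\qquad q_1=\dot e+e(1-a)(1-2\beta),\qquad q_2=\dot a+a(2-a)(1-\beta). \tag{14}
$$

We define $a$ and $e$ on four zones. All decimals in (15)–(17) are exact.

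*Zones I ($0\le\eta\le\frac1{12}$) and II ($\frac1{12}\le\eta\le\frac13$).* With $x=3\eta$, so that $\dot x=2-x$, set

$$
a=1-0.593x+0.076x^2,\qquad e=1.1547-0.0557x-0.08x^2+0.028x^3 . \tag{15}
$$

*Zone III ($\frac13\le\eta\le\frac{109}{242}$).* Write $2\eta=1-N^2/363$ with $N=6+5t$ and $0\le t\le1$, so that $\dot t=-N/5$. Set

$$
a=\frac{133+86t+3.18t^2}{460},\qquad e=1+\frac{t^2F}{N},\qquad F=0.644-0.127t . \tag{16}
$$

*Zone IV ($\frac{109}{242}\le\eta<\frac12$).* Set

$$
a=\frac{1-\eta}{1+2\eta},\qquad e=1. \tag{17}
$$

These functions are continuous: $(a,e)=(0.483,\,1.047)$ at $\eta=1/3$, and $(a,e)=(133/460,\,1)$ at $\eta=109/242$. Also $e\ge1$ everywhere. The appendices establish three facts.

1. In zones II–IV, $\beta>0$ and $Q(X)\le0$ for all $X\ge0$ (Appendix A).
2. In zone I, $Q(X)<0$ for $0.55\le X\le0.9$ (Appendix A).
3. In zone I, any point of a reference star with $\Xi=0$ has $0.55<X<0.9$ (Appendix B).

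At the centre, $\Xi=1-e\le0$. In zones II–IV, fact 1 and (13) give $d\Xi/d\Phi\le\Xi$ whenever $0<\Xi<2y$. By Gronwall's inequality, $\Xi$ cannot become positive there.

In zone I, facts 2 and 3 give $d\Xi/d\Phi<0$ at every zero of $\Xi$. If the centre itself lies in zone I, then $\Xi<0$ initially. So $\Xi$ cannot become positive in this zone either, and (12) holds up to the surface.

At the surface $a=1$, and therefore

$$
A_*\le e(0)=1.1547<\frac{2}{\sqrt3},
$$

since $1.1547^2=1.33333209<4/3$. This bound is uniform over all reference stars, which proves Result 2.

## 3. Conclusion and discussions

A finite upper bound on the adiabatic index strictly lowers the causal limit on compactness. In particular,

$$
\frac{dp}{d\rho}\le1\ \text{ and }\ \Gamma\le3\quad\Longrightarrow\quad r_*>3m_* .
$$

Equivalently, a causal fluid star that lies within its photon sphere must contain matter with $\Gamma>3$.

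Subject to causality, the result covers the following cases.

- Piecewise polytropes $p=K_in_{\rm b}^{\Gamma_i}$ in the baryon density $n_{\rm b}$, with all $\Gamma_i\le3$ and any number of layers and phase transitions.
- Piecewise polytropes $p=K_i\rho^{1+1/n_i}$ of the type considered in [8], with all $n_i\ge1$. For these, $\Gamma=1+1/n_i+dp/d\rho\le3$.
- A degenerate Fermi gas with repulsive mean-field pressures proportional to $n_{\rm b}^2$ and $n_{\rm b}^3$. Here $\Gamma$ is a weighted mean of indices that do not exceed 3.
- Non-barotropic stars that satisfy the Schwarzschild criterion for convective stability, provided their adiabatic sound speed obeys (1). The criterion says that $d\rho/dp$ along the profile is at least its adiabatic value, so the profile obeys (5).

Some restriction beyond causality is necessary. By Result 1 and the numerical value of $\mathcal B_{\rm FSYN}$, the threshold $\gamma_*:=\sup\{\gamma:\mathcal B(\gamma)<1/3\}$ is finite. We have proved $\gamma_*\ge3$. The small margins in Table 2 suggest that $\gamma_*$ is close to 3, but we have not proved this.

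Finally, (3) concerns the vacuum exterior. It does not exclude circular photon orbits inside the fluid, which occur in some polytropes [12].

## Appendix A. Sign of $Q$

In zone IV, $\beta=1/2$ and $q_0=q_1=0$. Also

$$
q_2=\frac{-5+16\eta-5\eta^2}{2(1+2\eta)^2}>0 ,
$$

so $Q\le0$.

In zones I and II, $\beta=-0.1105+0.479x-0.076x^2$, which is positive in zone II. The coefficients (14) are polynomials in $x$ of degree at most 8.

In zone III, for $t>0$, put $X=10tz/N$. Then

$$
\frac{2\eta N^2}{100t^2}\,Q=-\tilde q_0+\tilde q_1z-\tilde q_2z^2 .
$$

With $\Pi:=2\eta\beta=1-a-2\eta a$, the new coefficients are

$$
\begin{aligned}
100\,\tilde q_0&=\Pi F\,(2N+t^2F),\\
10\,\tilde q_1&=(N+t^2F)(1-a)\,\frac{2\eta-2\Pi}{t}-2\eta\,(1.5456+0.1868t-0.254t^2),\\
\tilde q_2&=-\frac{2\eta N}{5}\frac{da}{dt}+a(2-a)(2\eta-\Pi).
\end{aligned}
$$

Since $\eta=\Pi$ at $t=0$, these are also polynomials of degree at most 8. Table 1 shows the result of multiplying out all six polynomials.

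**Table 1.** Coefficients of $x^j$ in $q_i$ and of $t^j$ in $\tilde q_i$, in units of $10^{-7}$, rounded for display.

| $j$ | $q_0$ | $q_1$ | $q_2$ | $\tilde q_0$ | $\tilde q_1$ | $\tilde q_2$ |
|---|---|---|---|---|---|---|
| 0 | −368332 | −1114000 | −755000 | 348079 | 526494 | 207050 |
| 1 | 1738801 | 5717640 | 4180000 | −16276 | 566442 | 438294 |
| 2 | −668765 | −4754594 | −4665062 | −160615 | −337520 | 104421 |
| 3 | −853640 | 830388 | 2685359 | 48293 | −136941 | −236898 |
| 4 | 486854 | 507296 | −763147 | 9795 | 38774 | −7219 |
| 5 | −35252 | −308970 | 96170 | −2077 | 4982 | 4943 |
| 6 | −24819 | 54866 | −4390 | −209 | −434 | 533 |
| 7 | 7160 | −3235 | 0 | 15 | −43 | 19 |
| 8 | −596 | 0 | 0 | 1 | −1 | 0 |

Set $x=t/4$ in zone I and $x=(1+3t)/4$ in zone II, so that $0\le t\le1$ in each of the three zones. We use the Bernstein expansion

$$
\sum_{j=0}^8c_jt^j=\sum_{l=0}^8b_l\binom8lt^l(1-t)^{8-l},\qquad b_l=\sum_{j\le l}\frac{\binom lj}{\binom8j}\,c_j .
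$$

The weights multiplying $b_l$ are non-negative and sum to one. Thus $Q$, or its rescaled form in zone III, is a convex combination of nine fixed quadratics. Their coefficients are given in Table 2. The rounding there can only increase each quadratic at non-negative argument.

**Table 2.** Bernstein coefficients in units of $10^{-5}$. In each triple, the first and third entries are rounded down and the second is rounded up.

| $l$ | Zone I: $(q_0,q_1,q_2)$ | Zone II: $(q_0,q_1,q_2)$ | Zone III: $(\tilde q_0,\tilde q_1,\tilde q_2)$ |
|---|---|---|---|
| 0 | (−3684, −11140, −7550) | (130, 330, 375) | (3480, 5265, 2070) |
| 1 | (−3140, −9353, −6244) | (1325, 3632, 2536) | (3460, 5973, 2618) |
| 2 | (−2612, −7672, −5042) | (2291, 6133, 4110) | (3382, 6561, 3203) |
| 3 | (−2101, −6095, −3937) | (3001, 7920, 5246) | (3256, 7004, 3783) |
| 4 | (−1609, −4620, −2921) | (3442, 9090, 6064) | (3091, 7282, 4315) |
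| 5 | (−1139, −3242, −1988) | (3620, 9734, 6659) | (2898, 7384, 4755) |
| 6 | (−691, −1961, −1131) | (3555, 9937, 7103) | (2689, 7305, 5061) |
| 7 | (−268, −771, −346) | (3275, 9772, 7450) | (2476, 7046, 5191) |
| 8 | (130, 330, 375) | (2814, 9294, 7739) | (2270, 6618, 5111) |

Every triple in zones II and III, and the last triple in zone I, has $q_0>0$, $q_2>0$ and $q_1^2<4q_0q_2$. The corresponding quadratics are therefore negative everywhere. The closest case is zone II with $l=2$:

$$
6133^2=37\,613\,689<37\,664\,040=4\cdot2291\cdot4110 .
$$

The positivity of $\tilde q_0$ also shows that $\beta>0$ in zone III. The endpoint $t=0$ of that zone follows by continuity. This proves fact 1.

The other eight quadratics in zone I are convex. Substitution shows that each is negative at both $X=0.55$ and $X=0.9$, and hence between these values. This proves fact 2.

## Appendix B. Range of $X$ in zone I

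Let $0\le x\le1/4$ and $y=e-aX$.

For the upper bound, (7) gives

$$
\sqrt{1+X^2}\le A=e+(1-a)X\le1.1547+0.1435X .
$$

This fails at $X=0.9$. It also fails for all larger $X$, where the left side has the larger slope. Hence $X<0.9$.

For the lower bound, $w\le3u$ and $3p/\rho=3x/(3-x)\le1.1x$ give $v\le1.1xu$. Equivalently,

$$
\varphi(X):=2Xy-(1+1.1x)(1-y^2)\le0 .
$$

Along the line $y=e-aX$, the function $\varphi$ is concave, because $a(1+1.1x)<2$. We have $\varphi(0)>0$ since $e>1$. At $X=0.55$,

$$
y=0.6047+0.27045x-0.1218x^2+0.028x^3\ge0.6+0.24x ,
$$

and therefore

$$
\varphi(0.55)\ge0.02-0.152x+0.3744x^2>0 .
$$

The last quadratic is positive because its discriminant is negative. By concavity, $\varphi>0$ on $[0,0.55]$, so $X>0.55$. This proves fact 3.
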